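\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cQ{\mathcal Q}
\def\cZ{\mathcal Z}
\def\cK{\mathcal K}
\def\cV{\mathcal V}
\def\cR{\mathcal R}

\begin{document}

\title{\LARGE The zero-error feedback capacity of an arbitrary finite state channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the zero-error feedback capacity of every finite state channel, with no state information at either terminal. A finite game decides whether the capacity is zero. If it is not, a convex dynamic program gives the size of an optimal code up to a constant factor, and the capacity is $-\log\lambda$, where $\lambda$ is the largest eigenvalue of a Bellman equation that always has a solution. Value iteration converges at an explicit rate of order $(\log n)/n$, so the capacity is computable. When both terminals observe the state, we obtain a single-letter formula, and $\lambda$ is algebraic. No formula of this kind holds in general: comparing the capacity with a given integer is undecidable, and there is a channel with seven states for which $\lambda$ is transcendental.
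\end{abstract}

\begin{IEEEkeywords}
Bellman equation, computability, dynamic programming, feedback capacity, finite state channels, joint spectral radius, zero-error capacity.
\end{IEEEkeywords}

\section{Introduction}

Shannon \cite{Shannon56} proved in 1956 that the zero-error feedback capacity of a discrete memoryless channel, when it is not zero, is
\begin{equation}\label{e_shannon}
C_0=-\log\min_{P_X}\max_y\sum_{x:\,p(y|x)>0}P_X(x).
\end{equation}
Zhao and Permuter \cite{ZP} extended this result to finite state channels (FSCs) whose state is known to both the encoder and the decoder. They expressed the capacity as the growth rate of a dynamic program (DP), and showed that a solution of a Bellman equation, if one exists, identifies this rate.

Without state information at the decoder, the capacity is known for particular families. These include the chemical (trapdoor) channel \cite{AK,PCVW} and channels whose state is chosen afresh at each use \cite{Ahlswede,BL}. Saberi, Farokhi and Nair \cite{SFN20,SFN22} solved additive channels whose noise is generated by a strongly connected finite state machine, and the general problem is stated as open in \cite{SFN20}.

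In this paper we solve the problem for all FSCs. We show that a DP gives the optimal code size up to a constant factor, that its Bellman equation is always solvable, and that its growth rate can be computed to any accuracy. If $C_0>0$, we also find the capacity for each prescribed initial state. We then ask whether the answer can be put in a form like (\ref{e_shannon}). It can in the setting of \cite{ZP}, and in general it cannot.

The state of our DP is a vector that counts the surviving messages by type, as in Berlekamp's analysis of error correction with feedback \cite{Berlekamp}. The coding scheme, which splits the list proportionally and then resolves a bounded remainder, follows \cite{Shannon56,ZP}. Our eigenvalue problem is of the kind studied in nonlinear Perron--Frobenius theory \cite{AGN} and in entropy games \cite{AGGG}, and its solutions resemble the invariant norms of nonnegative matrices (see \cite{GS}). We prove directly what we need of this theory. The joint spectral radius has appeared before as the capacity of codes that avoid difference patterns \cite{MOS}. Algorithmic questions about the ordinary feedback capacity, which is a different quantity, are considered in \cite{GBSP,Majumdar}.

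Section \ref{s_model} gives the model, and Section \ref{s_zero} decides when $C_0=0$. Section \ref{s_dp} defines the DP and states the main theorem. Sections \ref{s_converse} and \ref{s_direct} contain the converse and the direct part. In Section \ref{s_solve} we solve the DP, and in Section \ref{s_closed} we study closed-form solutions. Section \ref{s_examples} presents three examples.

\section{Channel Model and Preliminaries}\label{s_model}

Logarithms are to base 2, and $y^t=(y_1,\dots,y_t)$.

\subsection{Channel model and capacity}

An FSC is a transition law $p(y,s'|x,s)$ with finite input, output and state alphabets $\cX$, $\cY$ and $\cS$. We may assume that $|\cY|\ge2$. A feedback code of length $n$ consists of encoding maps $x_t(m,y^{t-1})$ and a decoding map $\hat m(y^n)$. Neither terminal observes the state.

\begin{definition}
For a nonempty set $B\subseteq\cS$, let $M(n,B)$ be the largest number of messages in a code of length $n$ whose error probability is zero for every message and every initial state in $B$. The \emph{zero-error feedback capacity} is
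\[
C_0=\lim_{n\to\infty}\frac1n\log M(n,\cS).
\]
\end{definition}

Concatenation gives $M(n+k,\cS)\ge M(n,\cS)M(k,\cS)$, so the limit exists and equals the supremum. Also $M(n,B)\ge M(n,\cS)$ for every $B$.

The model contains that of \cite{ZP}. If both terminals observe the state, take $(y,s')$ as the output; we then call the channel \emph{state-revealing}. One channel use reveals the state, so
\begin{equation}\label{e_reveal}
M(n,\cS)\le\min_sM(n,\{s\})\le M(n+1,\cS),
\end{equation}
and $C_0$ is the capacity defined in \cite{ZP}.

The model also covers causal state information at the encoder alone. Fix a message. Recursively in $t$, choose for each possible pair $(y^{t-1},s_t)$ one possible state history that extends a history chosen at time $t-1$, and let the encoder act as it would on that history. This creates no new output words. Hence $x_t$ need only depend on $(m,y^{t-1},s_t)$, and we have an FSC with input alphabet $\cX^{\cS}$.

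\subsection{Labels}

For $B\subseteq\cS$ define
\[
\delta(B,x,y)=\{s':p(y,s'|x,s)>0\text{ for some }s\in B\}.
\]
Given a code, an initial set $B$ and an output word, the \emph{label} of message $m$ evolves by $B_1=B$ and $B_{t+1}=\delta(B_t,x_t(m,y^{t-1}),y_t)$. Both terminals can compute all the labels. The word $y^t$ is possible under $m$, for some initial state in $B$, exactly when $B_{t+1}\neq\emptyset$. Thus a code has zero error if and only if every $y^n$ leaves at most one message with a nonempty label.

\begin{definition}
Let $\cQ$ be a nonempty family of nonempty subsets of $\cS$. An input $x$ is \emph{allowed} at $B\in\cQ$ if $\delta(B,x,y)\in\cQ\cup\{\emptyset\}$ for all $y$. The family is \emph{invariant} if each member has an allowed input, and \emph{closed} if every input is allowed at each member. We write $d=|\cQ|$.
\end{definition}

The family of all nonempty subsets is always closed. The family of singletons is closed when the channel is unifilar, that is, when $(s,x,y)$ determines $s'$. State-revealing channels are unifilar.

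\section{A Necessary and Sufficient Condition for $C_0=0$}\label{s_zero}

Let $\cQ$ be closed with $\cS\in\cQ$, and consider pairs of members of $\cQ\cup\{\emptyset\}$. Let $\cV_0$ be the set of pairs with an empty component. Let $\cV_{k+1}$ be the set of pairs $(B,B')$ for which there are inputs $x,x'$ with
\[
\big(\delta(B,x,y),\delta(B',x',y)\big)\in\cV_k\quad\text{for all }y.
\]

\begin{theorem}\label{t_zero}
$C_0>0$ if and only if $(\cS,\cS)\in\cV_{d^2}$.
\end{theorem}

\begin{proof}
By induction, $(B,B')\in\cV_k$ exactly when two messages with these labels can be encoded so that, after any $k$ outputs, one of the labels is empty. Hence $(\cS,\cS)\in\cV_k$ if and only if $M(k,\cS)\ge2$, and this holds for some $k$ if and only if $C_0>0$. The recursion is monotone and $\cV_0\subseteq\cV_1$, so the sets increase, and they stay constant once two consecutive ones agree. Only $d^2$ pairs lie outside $\cV_0$.
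\end{proof}

\section{The Dynamic Programming Problem Associated with the Channel}\label{s_dp}

Fix an invariant family $\cQ$. The state of the DP is a vector $v\in\mathbb R_+^{\cQ}$, which records the amount of messages with each label. We write $|v|$ for the $\ell_1$ norm and $e_B$ for the unit vectors. A \emph{split} of $v$ is an array $u(B,x)\ge0$, supported on allowed inputs, with $\sum_xu(B,x)=v(B)$. After the output $y$, the new state is $A_yu$, where
\[
(A_yu)(B')=\sum_{(B,x):\,\delta(B,x,y)=B'}u(B,x),\qquad B'\in\cQ.
\]
Every input has a possible output, so
\begin{equation}\label{e_mass}
\max_y|A_yu|\le|v|\le\sum_y|A_yu|.
\end{equation}
For continuous $F:\mathbb R_+^{\cQ}\to\mathbb R_+$ define
\begin{equation}\label{e_T}
(TF)(v)=\min_{u\text{ split of }v}\ \max_{y\in\cY}F(A_yu).
\end{equation}
The DP is
\[
F_0(v)=|v|,\qquad F_n=TF_{n-1},\qquad W(n,B)=1/F_n(e_B).
\]

Let $\cK$ be the cone of functions $F:\mathbb R_+^{\cQ}\to\mathbb R_+$ that are nondecreasing, subadditive and positively homogeneous of degree one. Put $\|F\|=\max_BF(e_B)$ and $f_n=\|F_n\|$. Every $F\in\cK$ is convex and satisfies
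\begin{equation}\label{e_basic}
v(B)F(e_B)\le F(v)\le\sum_{B'}v(B')F(e_{B'})\le\|F\|\,|v|.
\end{equation}
It is also $\|F\|$-Lipschitz. Convergence in $\cK$ will mean uniform convergence on $\{|v|=1\}$. By the Arzel\`a--Ascoli theorem, every bounded sequence in $\cK$ has a subsequence that converges in $\cK$.

\begin{lemma}\label{l_T}
The operator $T$ has the following properties.
\begin{itemize}
\item[(a)] $T$ is monotone, and for $c\ge0$ we have $T(cF)=cTF$ and $T(F+cF_0)\le TF+cF_0$.
\item[(b)] $T$ maps $\cK$ continuously into $\cK$.
\item[(c)] $F_n/|\cY|\le F_{n+1}\le F_n$ and $f_{n+k}\le f_nf_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{e_T}) and (\ref{e_mass}), and it implies continuity. A sum of splits is a split of the sum, and a split of $v'$ dominates a split of any $v\le v'$. This gives (b). For (c), apply $T^n$ to $F_0/|\cY|\le F_1\le F_0$ and to $F_k\le f_kF_0$.
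\end{proof}

By part (c) and Fekete's lemma, we can define
\begin{equation}\label{e_lambda}
\lambda=\lambda(\cQ)=\lim_{n\to\infty}f_n^{1/n}=\inf_{n\ge1}f_n^{1/n}\in[1/|\cY|,1].
\end{equation}
We can now state the main result.

\begin{theorem}\label{t_main}
Consider any FSC with $C_0>0$, and let $\cQ$ be a closed family with $d$ members.
\begin{itemize}
\item[(a)] There is a constant $c>0$ such that, for all $n$ and all $B\in\cQ$,
\[
c\,W(n,B)\le M(n,B)\le W(n,B).
\]
\item[(b)] Suppose that $\cS\in\cQ$, or that the channel is state-revealing and $\cQ$ is the family of singletons. Then
\[
C_0=-\log\lambda,\qquad \lambda=\max\{\mu:\ TH=\mu H\text{ for some nonzero }H\in\cK\},
\]
and for all $n\ge1$,
\begin{equation}\label{e_rate}
0\le C_0-\frac1n\min_{B\in\cQ}\log W(n,B)\le\frac{(d-1)\log(d|\cY|n)+\log(3d)}{n}.
\end{equation}
\item[(c)] For every $B\in\cQ$, the limit $C_0(B)=\lim_n\frac1n\log M(n,B)$ exists, and
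\[
C_0(B)=\max\{-\log\lambda(\cZ):\ B\in\cZ\subseteq\cQ,\ \cZ\text{ invariant}\}.
\]
Moreover, $|\log M(n,B)-nC_0(B)|\le(d-1)\log n+O(1)$.
\end{itemize}
\end{theorem}

Together with Theorem \ref{t_zero}, this determines $C_0$ for every FSC. The coefficient $d-1$ in (c) cannot be reduced (Example \ref{x_jordan}).

Let us see how the theorem contains the result of \cite{ZP}. For a state-revealing channel and a conditional distribution $P=P_{X|S}$, put
\[
J_P(s,s')=\max_y\sum_{x:\,p(y,s'|x,s)>0}P(x|s),
\]
where $y$ is the original output. On the family of singletons, each vector $A_{(y,s')}u$ is a multiple of $e_{s'}$. Hence, for $F\in\cK$,
\begin{equation}\label{e_known}
(TF)(e_s)=\min_{P(\cdot|s)}\max_{s'}J_P(s,s')F(e_{s'}).
\end{equation}
Thus $W(n,\{s\})$ obeys the recursion of \cite{ZP}, and (b) implies \cite[Theorem 2]{ZP}. Even in this case the upper bound in (\ref{e_rate}) is an improvement. The upper bound $\frac1n\max_s\log W(n,\{s\})$ of \cite{ZP} need not converge to $C_0$, as two absorbing states with different capacities show.

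\section{Converse}\label{s_converse}

\begin{theorem}[Converse]\label{t_converse}
If $\cQ$ is closed, then $M(n,B)\le W(n,B)$ for all $n$ and all $B\in\cQ$.
\end{theorem}

\begin{proof}
Take a zero-error code with $M$ messages. We choose the outputs one at a time. Let $v_t$ count the messages with each nonempty label after $t$ outputs, so that $v_0=Me_B$. The next inputs of these messages define a split $u$ of $v_t$. By (\ref{e_T}), some output $y$ satisfies $F_{n-t-1}(A_yu)\ge F_{n-t}(v_t)$. With this output, $v_{t+1}=A_yu$. After $n$ steps,
\[
MF_n(e_B)=F_n(v_0)\le F_0(v_n)=|v_n|\le1.\qedhere
\]
\end{proof}

\section{Direct Theorem}\label{s_direct}

\begin{theorem}\label{t_direct}
Let $\cQ$ be closed and suppose that $M(N,\cS)\ge2$. Put $L=1+2Nd|\cX|$ and $K=N\lceil\log L\rceil$. Then $M(n+K,B)\ge\lfloor W(n,B)\rfloor$ for all $n$ and all $B\in\cQ$.
\end{theorem}

\begin{proof}
The converse gives $f_N\le1/2$. By Lemma \ref{l_T}(c), $f_k\le2^{-\lfloor k/N\rfloor}$, so $\sum_{k\ge0}f_k\le2N$.

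Start with $\lfloor W(n,B)\rfloor$ messages, and define $v_t$ as in the converse. Then $F_n(v_0)\le1$. After $t<n$ outputs, both terminals compute the same split $u$ of $v_t$ that attains the minimum in $(TF_{n-t-1})(v_t)$. Since $v_t$ is integral, they can round each entry of $u$ up or down to obtain an integral split $\tilde u$ of $v_t$. By a fixed rule, $\tilde u(B',x)$ of the messages with label $B'$ are assigned the input $x$. The encoder sends the input assigned to the true message.

For every output $y$ we have $A_y\tilde u\le A_yu+w$, for some $w\ge0$ with $|w|\le d|\cX|$. Monotonicity, subadditivity and (\ref{e_basic}) give
\[
F_{n-t-1}(v_{t+1})\le F_{n-t}(v_t)+d|\cX|f_{n-t-1}.
\]
Summing over $t$, we get $|v_n|\le1+2Nd|\cX|=L$.

Both terminals now know a list of at most $L$ messages that contains the true one. The encoder sends its position in the list by $\lceil\log L\rceil$ uses of the two-message code of length $N$. That code works from every state.
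\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}(a)]
The upper bound is Theorem \ref{t_converse}. By Lemma \ref{l_T}(c), $1\le W(k,B)\le W(k+1,B)\le|\cY|W(k,B)$. For $n\ge K$, Theorem \ref{t_direct} therefore gives
\[
M(n,B)\ge\tfrac12W(n-K,B)\ge\tfrac12|\cY|^{-K}W(n,B).
\]
For $n<K$ the right side is less than one. So $c=\frac12|\cY|^{-K}$ works.
\end{proof}

\section{Solving the Dynamic Programming Problem}\label{s_solve}

In this section $\cQ$ is any invariant family, unless stated otherwise. We do not assume that $C_0>0$, nor any form of irreducibility.

\subsection{Bounds and the Bellman equation}

\begin{lemma}\label{l_compare}
Let $G\in\cK$ be nonzero.
\begin{itemize}
\item[(a)] If $TG\ge\mu G$, then $\lambda\ge\mu$.
\item[(b)] If $TG\le\mu G$ and $g=\min_BG(e_B)>0$, then $f_n\le d\mu^n\|G\|/g$ for all $n$. In particular $\lambda\le\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
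In (a) we may assume $\mu>0$, and then $\|G\|F_n\ge T^nG\ge\mu^nG$. In (b), (\ref{e_basic}) gives $F_0\le dG/g$, so $F_n\le d\mu^nG/g$.
\end{proof}

\begin{lemma}\label{l_G}
For every $\mu>\lambda$ there is $G\in\cK$ with $G=\max\{F_0,TG/\mu\}$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $f_N\le\mu^N$, and put $E=\min_{0\le k<N}\mu^{-k}F_k$. Since $\mu^{-N}F_N\le F_0$, monotonicity gives
\[
TE\le\mu\min_{1\le k\le N}\mu^{-k}F_k\le\mu E.
\]
By Lemma \ref{l_T}(c), $F_0\le cE$ for some $c$. Define $G_0=F_0$ and $G_{j+1}=\max\{F_0,TG_j/\mu\}$. By induction, this is a nondecreasing sequence in $\cK$ with $G_j\le cE\le cF_0$. Its limit is the required function.
\end{proof}

The next proof shows that the values $G(e_B)$ cannot be far apart. If there were a large gap, discarding the labels below it would give a lower bound on $\lambda$ that is too good.

\begin{theorem}\label{t_bounds}
For all $n\ge1$,
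\[
\lambda^n\le f_n\le3d\,(d|\cY|n)^{d-1}\lambda^n.
\]
\end{theorem}

\begin{proof}
The first inequality follows from (\ref{e_lambda}). For the second, put $\mu=\lambda(1+1/n)$ and $\nu=\max\{1,\mu\}$, and take $G$ from Lemma \ref{l_G}. Number the labels so that the values $g_i=G(e_{B_i})$ satisfy $g_1\ge\dots\ge g_d\ge1$.

Fix $r<d$. Let $v'$ denote $v$ with the coordinates $B_{r+1},\dots,B_d$ set to zero, and put $G'(v)=G(v')$. Then $G'$ is a nonzero member of $\cK$, and $G\le G'+g_{r+1}F_0$. By Lemma \ref{l_T}(a) and $g_{r+1}\ge1$,
\[
\mu G=\max\{\mu F_0,TG\}\le TG'+\nu g_{r+1}F_0.
\]
We evaluate this at $v'$, where (\ref{e_basic}) gives $|v'|\le dG(v')/g_r$, and obtain
\[
(TG')(v)\ge(TG')(v')\ge\Big(\mu-d\nu\,\frac{g_{r+1}}{g_r}\Big)G'(v).
\]
By Lemma \ref{l_compare}(a), the factor in parentheses is at most $\lambda$. Hence
\[
\frac{g_r}{g_{r+1}}\le\frac{d\nu}{\mu-\lambda}=dn\max\Big\{\frac1\lambda,1+\frac1n\Big\}\le d|\cY|n.
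\]
Multiplying over $r$ gives $g_1/g_d\le(d|\cY|n)^{d-1}$. Finally, $TG\le\mu G$ and $\mu^n\le3\lambda^n$, so Lemma \ref{l_compare}(b) completes the proof.
\end{proof}

\begin{theorem}[Bellman equation]\label{t_bellman}
There is $H\in\cK$ with $\|H\|=1$ and $TH=\lambda H$. No eigenvalue of $T$ on $\cK$ is larger than $\lambda$.
\end{theorem}

\begin{proof}
The second claim is Lemma \ref{l_compare}(a). For the first, let $\mu_j\downarrow\lambda$, and let $G_j$ be the corresponding functions of Lemma \ref{l_G}.

If $\|G_j\|$ is unbounded, pass to a subsequence along which $\|G_j\|\to\infty$ and $G_j/\|G_j\|$ converges to some $H$. Dividing the equation for $G_j$ by $\|G_j\|$ gives $H=TH/\lambda$ in the limit.

Otherwise a subsequence converges to some $G\ge F_0$ with $TG\le\lambda G$. The functions $\lambda^{-n}T^nG$ then decrease in $n$, and their norms are at least $\lambda^{-n}f_n\ge1$. Their limit is a nonzero solution of $TH=\lambda H$, which we normalize.
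\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}(b)]
We have $\min_BW(n,B)=1/f_n$. By part (a), $\min_BM(n,B)$ grows at the rate $-\log\lambda$. If $\cS\in\cQ$, this minimum is $M(n,\cS)$. In the state-revealing case, use (\ref{e_reveal}). The remaining claims are Theorems \ref{t_bounds} and \ref{t_bellman}.
\end{proof}

\subsection{A prescribed initial state}

From a favorable initial state, the encoder may be able to avoid the worst labels. The next theorem shows that it suffices to choose one invariant subfamily and stay in it.

\begin{theorem}\label{t_initial}
Let $\cQ$ be closed, let $B\in\cQ$, and let $\lambda_B$ be the minimum of $\lambda(\cZ)$ over the invariant families $\cZ$ with $B\in\cZ\subseteq\cQ$. There are constants $c_1,c_2>0$ such that, for all $n\ge1$,
\[
c_1n^{-(d-1)}\lambda_B^n\le F_n(e_B)\le c_2n^{d-1}\lambda_B^n.
\]
\end{theorem}

\begin{proof}
Restricting the splits to the inputs allowed in $\cZ$ can only increase $F_n(e_B)$. So the upper bound follows from Theorem \ref{t_bounds}, applied to a minimizing $\cZ$.

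For the lower bound, we construct invariant families $\cQ=\cZ_1\supset\cZ_2\supset\cdots$ that contain $B$. Given $\cZ_j$, let $H_j$ be the function of Theorem \ref{t_bellman} for $\cZ_j$, and put $\cR_j=\{B'\in\cZ_j:H_j(e_{B'})>0\}$. This set is nonempty. If $B\in\cR_j$, we stop. Otherwise we put $\cZ_{j+1}=\cZ_j\setminus\cR_j$.

The family $\cZ_{j+1}$ is invariant. Indeed, for $B'\in\cZ_{j+1}$, the Bellman equation gives a split $u$ of $e_{B'}$, allowed in $\cZ_j$, with $H_j(A_yu)=0$ for all $y$. By (\ref{e_basic}), an input used by $u$ never leads into $\cR_j$, so it is allowed in $\cZ_{j+1}$.

The construction stops at some index $i\le d$, and $\lambda(\cZ_j)\ge\lambda_B$ for all $j\le i$. Extend each $H_j$ to $\mathbb R_+^{\cQ}$ by ignoring the coordinates outside $\cZ_j$. Let $\eta>0$ be the least of the values $H_j(e_{B'})$ with $j\le i$ and $B'\in\cR_j$, and put $D=d|\cX|/\eta$. For $0<\epsilon\le1$ define
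\[
G=\max_{j\le i}\epsilon^{j-1}H_j.
\]
We claim that the operator $T$ of $\cQ$ satisfies
\begin{equation}\label{e_sub}
TG\ge\frac{\lambda_B}{1+D\epsilon}\,G.
\end{equation}

Let $u$ be any split of $v$, put $\gamma=\max_yG(A_yu)$, and fix $j\le i$. Call a pair $(B',x)$ \emph{bad} if $B'\in\cZ_j$ and $x$ is not allowed at $B'$ in $\cZ_j$. Let $b$ be the total mass of $u$ on bad pairs. Some output sends a given bad pair into $\cR_l$ for some $l<j$, so $\gamma\ge\epsilon^{j-2}\eta\,u(B',x)$. Summing over the bad pairs gives $\epsilon^{j-1}b\le D\epsilon\gamma$.

Now delete the mass of $u$ on labels outside $\cZ_j$, and move the mass of each bad pair to an allowed input at the same label. The result $u'$ is a split, in $\cZ_j$, of the restriction of $v$. Since $\|H_j\|=1$,
\[
\lambda_BH_j(v)\le\lambda(\cZ_j)H_j(v)\le\max_yH_j(A_yu')\le\max_yH_j(A_yu)+b.
\]
Multiplying by $\epsilon^{j-1}$ gives $\lambda_B\epsilon^{j-1}H_j(v)\le(1+D\epsilon)\gamma$. As $j$ and $u$ were arbitrary, (\ref{e_sub}) follows.

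Finally, $G\le F_0$ and $G(e_B)\ge\epsilon^{d-1}\eta$. Iterating (\ref{e_sub}) $n$ times with $\epsilon=1/n$, we obtain
\[
F_n(e_B)\ge\eta\exp(-D)\,n^{-(d-1)}\lambda_B^n.\qedhere
\]
\end{proof}

Theorem \ref{t_main}(c) follows from Theorem \ref{t_initial} and Theorem \ref{t_main}(a).

\begin{corollary}\label{c_comp}
There is an algorithm that, given the support of an FSC and a rational $\epsilon>0$, computes $C_0$ to within $\epsilon$. If $C_0>0$, it does the same for every $C_0(B)$.
\end{corollary}

\begin{proof}
Theorem \ref{t_zero} decides whether $C_0=0$. Unfolding (\ref{e_T}) shows that $F_n(e_B)$ is the least $z$ for which there are arrays $u_{y^t}$, $0\le t<n$, with the following properties:
\begin{itemize}
\item $u_{y^0}$ is a split of $e_B$, and $u_{y^t}$ is a split of $A_{y_t}u_{y^{t-1}}$ for $1\le t<n$;
\item $|A_{y_n}u_{y^{n-1}}|\le z$ for all $y^n$.
\end{itemize}
This is a finite linear program with integer coefficients. For each invariant $\cZ$, Theorem \ref{t_bounds} specifies an $n$ for which $\frac1n\log f_n$ is within $\epsilon/2$ of $\log\lambda(\cZ)$. Now apply Theorem \ref{t_main} with $\cQ$ the family of all nonempty subsets.
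\end{proof}

\section{Closed-Form Solutions}\label{s_closed}

\subsection{Channels with state information}

For a state-revealing channel, the limit in \cite{ZP} can be replaced by a single optimization. A \emph{cycle} is a sequence of $k\ge1$ distinct states $s_1,\dots,s_k$, with $s_{k+1}=s_1$.

\begin{theorem}\label{t_single}
If the channel is state-revealing and $C_0>0$, then
\begin{equation}\label{e_single}
2^{-C_0}=\min_{P_{X|S}}\ \max_{\text{cycles}}\ \Big(\prod_{i=1}^kJ_P(s_i,s_{i+1})\Big)^{1/k}.
\end{equation}
In particular, $2^{C_0}$ is algebraic, and $C_0$ can be compared effectively with any rational number.
\end{theorem}

\begin{proof}
Let $\cQ$ be the family of singletons, and let $\kappa(P)\le1$ denote the inner maximum in (\ref{e_single}). It is continuous in $P$, so the minimum is attained.

Fix $P$. By (\ref{e_known}), $f_n$ is at most the largest product of $J_P$ along a walk of length $n$. Such a walk decomposes into cycles and fewer than $|\cS|$ further steps, and $J_P\le1$. Hence $f_n\le\kappa(P)^{n-|\cS|}$ for $n\ge|\cS|$, and $\lambda\le\kappa(P)$.

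Conversely, let $\mu>\lambda$ and take $G$ from Lemma \ref{l_G}. By (\ref{e_known}), some $P$ satisfies $J_P(s,s')G(e_{s'})\le\mu G(e_s)$ for all $s,s'$. All the values $G(e_s)$ are positive, so multiplying around a cycle gives $\kappa(P)\le\mu$. This proves (\ref{e_single}).

Formula (\ref{e_single}) defines $2^{-C_0}$ by a first-order formula over the ordered field of real numbers, with integer coefficients. The last claims follow from the Tarski--Seidenberg theorem.
\end{proof}

With one state, (\ref{e_single}) is Shannon's formula (\ref{e_shannon}).

\subsection{Channels without state information}

The \emph{joint spectral radius} of a finite set $\Sigma$ of square matrices is
\[
\rho(\Sigma)=\lim_{n\to\infty}\max_{\Gamma_1,\dots,\Gamma_n\in\Sigma}\|\Gamma_1\cdots\Gamma_n\|_\infty^{1/n},
\]
where $\|\cdot\|_\infty$ is the largest absolute row sum.

\begin{theorem}\label{t_jsr}
Let $\Sigma=\{\Gamma_a\}$ be a finite set of nonnegative rational $d\times d$ matrices with row sums at most one. Suppose that for each $s$, row $s$ of some $\Gamma_a$ is nonzero. From $\Sigma$ one can construct a unifilar FSC with $d$ states and
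\[
C_0=1-\log\rho(\Sigma).
\]
\end{theorem}

\begin{proof}
Let $\cS=\{1,\dots,d\}$, and let $q$ be a common denominator of the entries. For each $a$ and $s$, choose a map $\phi_a(s,\cdot):\mathbb Z_q\to\cS\cup\{\bot\}$ that takes each value $s'\in\cS$ exactly $q\Gamma_a(s,s')$ times.

The inputs are the pairs $(x,b)\in\mathbb Z_q\times\{0,1\}$. In state $s$, the channel draws $(a,\pi)$ uniformly among the pairs with $\phi_a(s,x+\pi)\ne\bot$. It outputs $(a,\pi,b)$ and moves to the state $\phi_a(s,x+\pi)$. The bit $b$ is noiseless, so $C_0>0$.

Consider the DP on the singletons, with $v$ written as a row vector. For every split $u$ of $v$ and every $a$,
\[
\frac1{2q}\sum_{\pi,b}A_{(a,\pi,b)}u=\frac12v\Gamma_a.
\]
For the uniform split, each vector $A_{(a,\pi,b)}u$ equals this average. By convexity the uniform split is therefore optimal, and $(TF)(v)=\frac12\max_aF(v\Gamma_a)$ for all $F\in\cK$. Hence
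\begin{equation}\label{e_products}
F_n(e_s)=2^{-n}\max_{a^n}|e_s\Gamma_{a_1}\cdots\Gamma_{a_n}|,\qquad f_n=2^{-n}\max_{a^n}\|\Gamma_{a_1}\cdots\Gamma_{a_n}\|_\infty.
\end{equation}
The converse gives $M(n,\cS)\le\min_sM(n,\{s\})\le1/f_n$.

For the other direction, consider the DP on all nonempty subsets, start from $e_{\cS}$, and always split uniformly. The mass left after an output word is the fraction of input words that are compatible with it from some initial state. By the union bound, this is at most
\[
\sum_s2^{-n}|e_s\Gamma_{a_1}\cdots\Gamma_{a_n}|\le df_n,
\]
with $f_n$ as in (\ref{e_products}). Theorem \ref{t_main}(a) now gives $M(n,\cS)\ge c/(df_n)$. Thus $C_0=-\log(\rho(\Sigma)/2)$.
\end{proof}

\begin{corollary}\label{c_undec}
No algorithm decides, given a unifilar FSC and an integer $r$, whether $C_0\ge r$.
\end{corollary}

\begin{proof}
Blondel and Tsitsiklis \cite{BT} proved that it is undecidable whether $\rho(\Sigma)\le1$, for a finite set $\Sigma$ of nonnegative rational matrices; see also \cite[Ch.~2]{Jungers}. Given $\Sigma$, choose an integer $k\ge0$ such that no row sum exceeds $2^k$. Apply Theorem \ref{t_jsr} to $2^{-k}(\Sigma\cup\{I\})$. The resulting channel has
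\[
C_0=k+1-\log\max\{1,\rho(\Sigma)\}.
\]
So $C_0\ge k+1$ if and only if $\rho(\Sigma)\le1$.
\end{proof}

Thus Corollary \ref{c_comp} cannot be strengthened to exact comparison.

\section{Examples}\label{s_examples}

\begin{example}[Trapdoor channel]
Here $\cX=\cY=\cS=\{0,1\}$. The channel outputs one of $s$ and $x$, and keeps the other as its state. The words $000$ and $111$ are distinguished by a majority vote, so $C_0>0$. The family $\{\{0\},\{1\},\cS\}$ is closed; write $v=(v_0,v_1,v_*)$. Put $\tau=(\sqrt5-1)/2$ and
\[
H(v)=\max\{v_0,\ v_1,\ \tau(v_0+v_1)\}.
\]
Suppose first that $v_*=0$. Write $u_{sx}=u(\{s\},x)$ and $w=u_{01}+u_{10}$. Then $A_0u=(u_{00},w,0)$ and $A_1u=(w,u_{11},0)$. The value $\gamma=\max_yH(A_yu)$ is at least $u_{11}$, $\tau(u_{00}+w)$ and $\tau(u_{11}+w)$. Hence $\gamma\ge\tau v_0$, $\gamma\ge\tau v_1$, and $v_0+v_1\le\gamma(1+1/\tau)=\gamma/\tau^2$. By monotonicity, $TH\ge\tau H$ for all $v$.

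Now put $G=H+5v_*$. At $v=(1,\tau,0)$, the split $u_{00}=u_{11}=\tau$, $u_{01}=\tau^2$ gives $(TG)(v)\le\tau$. The same holds at $(\tau,1,0)$ by symmetry. Every $v$ with $v_*=0$ and $H(v)\le1$ lies below a convex combination of these two points. The uniform split gives $(TG)(e_{\cS})\le3<5\tau$. As $TG\in\cK$, we conclude that $TG\le\tau G$.

By Lemma \ref{l_compare}, $\lambda=\tau$ and $C_0=\log\frac{1+\sqrt5}2$. This recovers the value in \cite{PCVW}, here with an unknown initial state.
\end{example}

\begin{example}[The logarithmic term]\label{x_jordan}
Apply Theorem \ref{t_jsr} to the single $d\times d$ matrix with entries $\frac12$ on the diagonal and the first superdiagonal, and zeros elsewhere. By (\ref{e_products}), $F_n(e_1)=4^{-n}\sum_{k<d}\binom nk$. Theorem \ref{t_main}(a) gives
\[
\log M(n,\{1\})=2n-(d-1)\log n+O(1).
\]
So the coefficient $d-1$ in Theorem \ref{t_main}(c) is optimal for every $d$.
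\end{example}

\begin{example}[A transcendental value]
We construct a channel for which $2^{C_0}$ is transcendental. The idea of obtaining such a growth rate from a renewal equation whose coefficients are maxima of linear recurrence sequences is due to Bell, Diller and Jonsson \cite{BDJ}.

The inputs are $\#$ and the triples $(\theta,a,b)\in\{1,2\}\times\{0,1\}^2$. The input $\#$ produces the output $\#$ and puts the channel in an idle state. The inputs that follow, up to and including the next $\#$, form a \emph{phrase}. The value $\theta$ in the first triple sets the \emph{mode} of the whole phrase. The $i$th triple of the phrase produces the output $(\bar a_i,t_i,t_i')$, where $\bar a_i=\max\{a_1,\dots,a_i\}$. The bits $t_i,t_i'$ are independent and uniform, except for the following \emph{forced} bits:
\begin{itemize}
\item in mode 1, $t_i=b_i$ whenever $\bar a_i=0$;
\item in mode 2, $t_i'=1$ at the first $i$ with $b_i=1$, and $t'_l=0$ for all $l>i$.
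\end{itemize}
The channel must remember the mode, the bit $\bar a_i$, and in mode 2 whether $b=1$ has occurred. With the idle state, this makes seven states.

A phrase with $k$ triples has \emph{shape} $(j,k)$ if $\bar a^k=0^j1^{k-j}$. The decoder sees the shape. Put $m_{j,k}=\max\{2^j,k\}$ and
\[
\Phi(z)=\sum_{0\le j\le k}m_{j,k}z^{k+1},\qquad\sum_{n\ge0}h_nz^n=\frac1{1-\Phi(z)}.
\]
We claim that $h_{n-1}\le M(n,\cS)\le h_{n+1}$.

\emph{Direct part.} A phrase of shape $(j,k)$ carries $2^j$ messages in mode 1. In mode 2 it carries $k$ messages, through the position of the last 1 among the bits $t_i'$. Fix the better mode for each shape. An initial $\#$, followed by phrases of total length $n-1$, then carries $h_{n-1}$ messages.

\emph{Converse.} Run a zero-error code of length $n$ from the idle state, and append $\#$. Let $R$ be the law under which all the bits $t_i,t_i'$ of a phrase are independent, $t_i$ is uniform, and $t_i'=1$ with probability $1/i$. Give an output word of length $n+1$ the weight
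\[
w(y^{n+1})=\prod_{\text{phrases}}m_{j,k}\,R(t^k,t'^k).
\]
These weights sum to $h_{n+1}$.

Modify the channel by drawing the unforced bits according to $R$. No new outputs appear, so the code still has zero error. A message and an output word together determine the inputs, and hence which bits are forced. In mode 1, the forced bits of a phrase have $R$-probability $2^{-j}$. In mode 2, either no bits are forced, or they have $R$-probability
\[
\frac1i\prod_{l=i+1}^k\Big(1-\frac1l\Big)=\frac1k.
\]
In every case this probability is at least $1/m_{j,k}$. Therefore $\Pr(y^{n+1}|m)\le w(y^{n+1})$ for every message $m$. Different messages have disjoint sets of output words, so there are at most $h_{n+1}$ messages.

\emph{The capacity.} Writing $m_{j,k}=2^j+\max\{0,k-2^j\}$, we find that for $0<z<\frac12$,
\[
\Phi(z)=\frac z{(1-z)(1-2z)}+\frac{z^2}{(1-z)^2}\sum_{j\ge0}z^{2^j}.
\]
This function increases from $0$ to $\infty$, so $\Phi(z_0)=1$ for a unique $z_0\in(0,\frac12)$. The series $\sum h_nz^n$ has radius of convergence $z_0$. Hence
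\[
C_0=-\log z_0\approx1.804.
\]
Mahler \cite{Mahler} proved that $\sum_{j\ge0}\alpha^{2^j}$ is transcendental for every algebraic $\alpha$ with $0<|\alpha|<1$. If $z_0$ were algebraic, the equation $\Phi(z_0)=1$ would contradict this. So $2^{C_0}=1/z_0$ is transcendental.
\end{example}

\section{Conclusions}

The zero-error feedback capacity of every FSC is either zero or determined by the largest eigenvalue of a convex DP, and it can be computed to any accuracy. When both terminals observe the state, it has a single-letter formula. Without state information, exact comparison is undecidable and $2^{C_0}$ can be transcendental.

Two related questions are not answered here. If $C_0=0$, a particular initial state may still support a positive rate, and Theorem \ref{t_main}(c) does not cover this case. Also, our model feeds back everything that the decoder sees. If the decoder alone observes the state, the problem contains the zero-error capacity without feedback as a special case.

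\end{document}
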